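\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Joint universality for Lerch zeta-functions with rational shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M35}
\keywords{Joint universality, Lerch zeta-functions, Liouville numbers}

\begin{abstract}
We prove that the Lerch zeta-function $L(s;\alpha,\lambda)$ is strongly universal for every rational $\alpha$ and every irrational $\lambda$, Liouville numbers included. For several such functions, under a weak simultaneous approximation condition on the $\lambda_j$, we give a necessary and sufficient condition for joint universality. The proof uses the recently established zero-free half-plane for Dirichlet $L$-functions.
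\end{abstract}
\maketitle

\section{Introduction and statement of main result}
Write $e(t)=\exp(2\pi it)$. The Lerch zeta-function with parameters $0<\alpha,\lambda\le1$ is
\[
L(s;\alpha,\lambda)=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s},\qquad \Re s>1,
\]
and it extends to an entire function when $\lambda\neq1$. Lee, Nakamura and Pa\'nkowski \cite{LNP} proved that these functions are jointly universal in $D=\{s:1/2<\Re s<1\}$ if $\alpha$ is transcendental and the $\lambda$'s are distinct. Transcendence makes the numbers $\log(n+\alpha)$ linearly independent over $\Q$. Here we treat rational $\alpha$, for which this independence fails badly.

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. We consider irrational numbers $\lambda_1,\dots,\lambda_m$ with the following property.
\begin{itemize}
\item[(D)] There are $A>0$ and arbitrarily large $H$ such that $\|q\lambda_j\|\ge H^{-A}$ for all $1\le q\le H$ and all $j$.
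\end{itemize}
For $m=1$ this is no restriction: take $H+1$ to be the denominator of a convergent. The condition also holds if no $\lambda_j$ is a Liouville number, and more generally if the Liouville numbers among the $\lambda_j$ lie in a single set $\Q\lambda+\Q$.

\begin{theorem}\label{th:main}
Let $\alpha_1,\dots,\alpha_m\in(0,1]$ be rational, and let $\lambda_1,\dots,\lambda_m\in(0,1)$ be irrational numbers satisfying {\rm(D)}. The following are equivalent.

{\rm(a)} For all compact sets $K_j\subset D$ with connected complements, all $f_j$ continuous on $K_j$ and analytic in its interior, and all $\varepsilon>0$,
\[
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Bigl\{\tau\in[0,T]:\max_{j}\max_{s\in K_j}|L(s+i\tau;\alpha_j,\lambda_j)-f_j(s)|<\varepsilon\Bigr\}>0.
\]

{\rm(b)} There is no identity $\sum_ja_jk_j^{-s}L(s;\alpha_j,\lambda_j)=0$ with positive integers $k_j$ and complex numbers $a_j$ not all zero.
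\end{theorem}

In contrast with \cite{LNP}, distinctness of the $\lambda_j$ is not sufficient, since
\[
L(s;1,\lambda)-L(s;1,\lambda+\tfrac12)=2^{1-s}e(\lambda)L(s;1,2\lambda)\qquad(0<\lambda<\tfrac12).
\]
We expect (D) to be unnecessary for $m\ge2$ as well, but we have not proved this.

Besides classical results, we use the quasi-Riemann hypothesis proved in \cite[Theorem 1.1]{OAI}: \emph{no Dirichlet $L$-function vanishes in $\Re s>7/8$.} Any constant less than $1$ would serve. In particular we do not need the generalized Riemann hypothesis, a proof of which is announced in \cite{Liu}.

Section 2 reduces the theorem to a denseness lemma. In Section 3 this becomes the problem of constructing a completely multiplicative function which is close to a random one and has prescribed exponential sums on each range $e^k\le n<e^{k+1}$. Section 4 solves these equations by changing values at large primes. Section 5, the main step, shows that the changes can be made smaller by a power. When $\lambda$ is very close to a rational there is too little cancellation for a direct argument. We then control the sums through products of many small primes, biased towards randomly chosen Dirichlet characters.

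Let us recall the earlier work; see \cite{LG,Ma} and the introduction of \cite{LNP} for references. Gonek and Bagchi treated $\lambda=1$ with $\alpha$ rational or transcendental. Laurin\v cikas treated transcendental $\alpha$ with any $\lambda$, and also rational $\alpha$ with rational $\lambda$, where one can pass to Dirichlet $L$-functions. Joint theorems for transcendental $\alpha$ by Laurin\v cikas and Matsumoto, Nakamura, and Mishou preceded \cite{LNP}. For algebraic irrational $\alpha$, which we do not consider, see \cite{SS,Mine}. For arbitrary parameters, Laurin\v cikas \cite{La} showed that the functions in some non-empty closed set can be approximated. Corollary \ref{cor:1} below was asserted by Righetti \cite{Ri}. His argument replaces $\lambda$ by a convergent $a/q$ and needs the density of good shifts for $a/q$ to exceed the approximation error. That density depends on $q$, and the required bound is not established there.

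Our probabilistic framework is Bagchi's. Choosing prime values range by range goes back to work on Helson zeta-functions \cite{Se,BR}. Bilinear estimates for additive twists of multiplicative functions are due to Daboussi and to Montgomery and Vaughan \cite{MV77}.

We record two special cases of Theorem \ref{th:main}.

\begin{cor}\label{cor:1}
For every rational $\alpha$ and every irrational $\lambda$, the function $L(s;\alpha,\lambda)$ is strongly universal in $D$; that is, {\rm(a)} holds with $m=1$.
\end{cor}

\begin{cor}\label{cor:2}
Let $\alpha_1=\dots=\alpha_m$ be rational, and let $\lambda_1,\dots,\lambda_m$ be distinct irrationals satisfying {\rm(D)}. If $k\lambda_j-l\lambda_{j'}\notin\Q$ for all $j,j'$ and all positive integers $k\ne l$, then {\rm(a)} holds.
\end{cor}

\section{Proof of Theorem \ref{th:main}}
An identity as in (b) bounds one of the numbers $|L(3/4+i\tau;\alpha_j,\lambda_j)|$ by a constant times the sum of the others. Hence (a) implies (b).

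For the converse, let $\Omega$ be the compact group of homomorphisms $\omega$ from $\Q_{>0}$ to the unit circle, with Haar measure. For almost all $\omega$ the series
\[
L_j(s;\omega)=\sum_{n\ge0}\frac{e(\lambda_jn)\omega(n+\alpha_j)}{(n+\alpha_j)^s},\qquad
\Phi(s,\theta;\omega)=\sum_{n\ge1}\frac{e(\theta n)\omega(n)}{n^s}
\]
converge in the space $H(D)$ of analytic functions on $D$ (see Lemma \ref{lem:rand}).

\begin{proposition}\label{pro:lim}
If $\tau$ is uniform on $[0,T]$, then $(L(s+i\tau;\alpha_j,\lambda_j))_j$ converges in law in $H(D)^m$ to $(L_j(s;\omega))_j$ as $T\to\infty$.
\end{proposition}

This is standard. For sums truncated at $N$ it is the Kronecker--Weyl theorem. On both sides the tails have limiting mean square $\sum_{n>N}(n+\alpha_j)^{-2\Re s}$, by Carlson's theorem and the mean square estimate of \cite[Chapter 3]{LG}.

Call $\omega$ an \emph{$N$-modification} of $\omega_0$ if each $\omega(p)/\omega_0(p)$ is a root of unity, equal to $1$ for $p\le N$ and for all large $p$.

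\begin{lemma}\label{lem:den}
Let $\theta_1,\dots,\theta_J$ be irrationals satisfying {\rm(D)}, and let $r\in\mathbb N$. Suppose that for each $j$ the functions $n\mapsto e((\theta_{j'}-\theta_j)n)$ with $\theta_{j'}-\theta_j\in\Q$ have period $r$ and are linearly independent on $(\mathbb Z/r\mathbb Z)^\times$. Then, for almost every $\omega_0$ and every $N$, the vectors $(\Phi(s,\theta_j;\omega))_j$, with $\omega$ an $N$-modification of $\omega_0$, are dense in $H(D)^J$.
\end{lemma}

Put $\lambda_j$ and $\lambda_{j'}$ in the same class if $k\lambda_j-l\lambda_{j'}\in\Q$ for some positive integers $k,l$. For each class choose $\theta$ such that $\lambda_j\in k_j\theta+\Q$, where $k_j$ and $k_j\alpha_j$ are positive integers. Then
\begin{equation}\label{eq:red}
\omega(k_j)k_j^{-s}L_j(s;\omega)=\sum_{n\ge1}\pi_j(n)e(\theta n)\omega(n)n^{-s},
\end{equation}
where $\pi_j(n)=e((\lambda_j/k_j-\theta)n-\lambda_j\alpha_j)$ for $n\equiv k_j\alpha_j\pmod{k_j}$, and $\pi_j(n)=0$ otherwise. The $\pi_j$ have a common period $r$. By (b), those in one class are linearly independent. This is also true in the situation of Corollary \ref{cor:2}, where they are multiples of distinct exponentials on a single progression.

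The $r$ functions $1_{d\mid n}e(bn/r)$, with $d\mid r$ and $0\le b<\varphi(r/d)$, form a basis of the $r$-periodic functions. Indeed, given a non-trivial relation, take the least $d$ which occurs and restrict to $(n,r)=d$. This gives a non-zero polynomial of degree less than $\varphi(r/d)$ vanishing at all primitive $(r/d)$-th roots of unity, which is impossible.

In \eqref{eq:red}, such a basis function contributes $\omega(d)d^{-s}\Phi(s,d\theta+db/r;\omega)$. The numbers $d\theta+db/r$, over all classes, satisfy the hypotheses of Lemma \ref{lem:den}. Two of them differ by a rational only if they have the same $\theta$ and $d$, and (D) is preserved by \eqref{eq:Q} below. Thus $(L_j)_j$ is the image of a vector of $\Phi$'s under a continuous linear surjection, which depends only on the $\omega(p)$ with $p\mid r\prod k_j$.

It follows that, for almost every $\omega_0$, the modifications of $\omega_0$ give a dense set of vectors $(L_j(s;\omega))_j$. There are countably many quotients $\omega/\omega_0$, and Haar measure is invariant. So almost surely all these vectors lie in the support of the law of $(L_j)_j$, and the support is $H(D)^m$. Now (a) follows from Proposition \ref{pro:lim}, the portmanteau theorem and Mergelyan's theorem. \qed

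\section{Proof of Lemma \ref{lem:den}}
From now on $m$ is a summation variable, and $c,C$ are positive constants which may change from line to line.

\subsection{Notation and standard estimates}
For an arithmetic function $f$ put $f(s,\chi)=\sum f(n)\chi(n)n^{-s}$ and
\[
\|f\|_\tau=\sum_n|f(n)|n^{-\tau},\qquad [f]_\tau=\sup_{x\ge1,\ \beta\in\mathbb R}x^{-\tau}\Bigl|\sum_{n\le x}f(n)e(\beta n)\Bigr|.
\]
Then $[f*g]_\tau\le[f]_\tau\|g\|_\tau$. Exponentials of arithmetic functions are taken with respect to Dirichlet convolution. We write $\chi^*$ for the primitive character inducing $\chi$. For $\omega\in\Omega$ let
\[
\omega^{(t)}=\omega*(\mu(n)\omega(n)n^{it}),\qquad A_\tau(\omega)=[\omega]_\tau+\sup_{t\in\mathbb R}\frac{[\omega^{(t)}]_\tau}{1+|t|}.
\]
Any $\omega'\in\Omega$ equals $\omega*\exp U$, where $U(p^\nu)=(\omega'(p)^\nu-\omega(p)^\nu)/\nu$. Hence
\begin{equation}\label{eq:pert}
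|U(p^\nu)|\le|U(p)|,\qquad A_\tau(\omega')\le A_\tau(\omega)\exp(2\|U\|_\tau).
\end{equation}

Let $Q_\beta(x)=\min_{q\ge1}(q+x\|q\beta\|)$. A minimizer gives a reduced fraction $a/q$ with $Q_\beta(x)=q(1+x|\beta-a/q|)$, which we call \emph{attached} to $(\beta,x)$. The function $Q_\beta$ is non-decreasing, $Q_\beta(x)/x$ is non-increasing, and $Q_\beta(x)\ll\sqrt x$. Directly from the definition,
\begin{equation}\label{eq:Q}
Q_{\beta\pm\beta'}\le Q_\beta Q_{\beta'},\qquad Q_{m\beta}(x)\le Q_\beta(mx)\le mQ_{m\beta}(x).
\end{equation}
Condition (D) is equivalent to the existence of $\eta>0$ such that
\begin{equation}\label{eq:D}
\min_jQ_{\theta_j}(y)\ge y^\eta\quad\text{for infinitely many $y$ with $\log y\in\mathbb N$.}
\end{equation}

The zero-free half-plane and the explicit formula give, for $\chi$ modulo $q$,
\begin{equation}\label{eq:pnt}
\sum_{p\le x}\chi(p)p^{it}\log p=1_{\chi=\chi_0}\frac{x^{1+it}}{1+it}+O\bigl(x^{1-c}\log^2(q(2+|t|))\bigr).
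\end{equation}
We also use Vinogradov's estimates \cite[Chapter 13]{IK} in the forms
\begin{gather}
\sum_{p\le x}e(\beta p)\log p\ll x\bigl(Q_\beta(x)^{-1/2}+x^{-1/5}\bigr)\log^4x,\label{eq:vin}\\
\Bigl|\sum_{\substack{m\le X,\ n\le X'\\ mn\le x}}a_mb_ne(\beta mn)\Bigr|^2\ll\Bigl(X+X'+\frac{XX'}{Q_\beta(XX')}\Bigr)\log(2XX')\sum|a_m|^2\sum|b_n|^2.\label{eq:bil}
\end{gather}
To obtain these from the usual statements, apply Dirichlet's theorem with parameter $2x/Q_\beta(x)$, where $x$ is the total length. The resulting denominator is at least $Q_\beta(x)/2$.

By hypothesis there are functions $G_j(n)$, each equal to $e(-\theta_jn)$ times an $r$-periodic function, with the following property. If $\theta_{j'}-\theta_j\in\Q$, then $G_j(n)e(\theta_{j'}n)$ has mean $1_{j=j'}$ on $(\mathbb Z/r\mathbb Z)^\times$. Write $j'\to j$ if $m\theta_{j'}-\theta_j\in\Q$ for some integer $m\ge2$. This $m$ is unique, and the relation has no cycles, because the $\theta_j$ are irrational.

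\begin{lemma}\label{lem:rand}
For almost every $\omega_0$ we have $A_\tau(\omega_0)<\infty$ for all $\tau>1/2$, and
\begin{equation}\label{eq:rand}
\sum_{p\le x}\omega_0(p)^\nu\chi(p)p^{it}e(\beta p)\ll\bigl(x\log(xq(2+|t|))\bigr)^{1/2}\qquad(\nu=1,2)
\end{equation}
uniformly in $x,t,\beta,q$ and $\chi$ modulo $q$. Consequently $\omega_0(s,\chi)^{\pm1}\ll_{\epsilon,\tau}(q|s|)^\epsilon$ for $\Re s\ge\tau>1/2$.
\end{lemma}

\begin{proof}
If $|a_n|\le d(n)$, the $2l$-th moment of $\sum_{n\le x}a_n\omega_0(n)$ is $O_l(x^{l+1})$ by the divisor bound (compare \cite{BNR}). Take $l$ large and apply the Borel--Cantelli lemma on an $x^{-3}$-net in $\beta\in[0,1]$ and $|t|\le x^2$. Larger $t$ are trivial, so $A_\tau(\omega_0)<\infty$. Hoeffding's inequality, on nets of size $(xqT)^{O(1)}$ for $|t|\le T$, gives \eqref{eq:rand} in the same way. Splitting the Euler product at $p=\log(q(2+|s|))$ then gives $\log\omega_0(s,\chi)\ll\log^{1/2}(q(2+|s|))$.
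\end{proof}

We fix such an $\omega_0$.

\subsection{Reduction to two propositions}
Let $\mathcal P_k$ be the space of functions which vanish outside $[k,k+1)$ and are polynomials of degree at most $k$ there, with the supremum norm. By Markov's inequality, $\sup|\phi'|\le2k^2\sup|\phi|$ on this interval.

Let an integer $K_0$ and finitely supported sequences $t_j(n)$ be given. Define functionals on $\mathcal P_k$ by
\[
E_{j,k}(\omega)\phi=\sum_n\bigl(\omega(n)e(\theta_jn)-t_j(n)\bigr)\phi(\log n).
\]
We call $\omega$ a \emph{$K$-solution} if $\omega(p)=\omega_0(p)$ for $\log p\notin[K_0,K)$, and $E_{j,k}(\omega)=0$ for all $j$ and all $K_0\le k<K$. A \emph{solution of exponent $\sigma$} is an $\infty$-solution with $\omega(p)-\omega_0(p)\ll p^{\sigma-1}$.

\begin{proposition}\label{pro:ext}
Let $1/2<\sigma<\sigma'<1$. There are $c_0>0$ and $K_1$, independent of $K_0$ and the $t_j$, with the following property. Suppose that $K\ge K_1$, that $|t_j(n)|\le n^{\sigma-1}$ for $n\ge e^K$, and that some $K$-solution $\omega$ has $A_\sigma(\omega)\le e^{c_0K}$. Then there is a solution of exponent $\sigma'$.
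\end{proposition}

\begin{proposition}\label{pro:desc}
Let $1/2<\sigma<1$, and let $\delta>0$ be sufficiently small. If there is a solution of exponent $\sigma+\delta^3$, then, along a sequence $K\to\infty$, there are $K$-solutions $\omega$ with $\log A_{\sigma-\delta^3/2}(\omega)=o(K)$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:den}]
Let $\mathcal K\subset D$ be a closed rectangle, $f_j\in H(D)$ and $\varepsilon>0$. Fix $\sigma_2$ with $\max_{\mathcal K}\Re s<\sigma_2<1$, and take $K_0$ large. Sums $\sum_{e^{K_0}\le n\le X}a_nn^{-s}$ with $|a_n|\le1$ approximate every analytic function on any closed rectangle in $D$. This is the one-function case of the Hilbert space argument in \cite[Section 3]{LNP}, which does not use transcendence and applies to any tail of the series. Using it on $\mathcal K+1-\sigma_2$, we find finitely supported $t_j$, with $|t_j(n)|\le n^{\sigma_2-1}$, such that
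\[
\Bigl|\sum_{n<e^{K_0}}\omega_0(n)e(\theta_jn)n^{-s}+\sum_{n\ge e^{K_0}}t_j(n)n^{-s}-f_j(s)\Bigr|<\varepsilon\qquad(s\in\mathcal K).
\]

Since $\omega_0$ is a $K_0$-solution, Proposition \ref{pro:ext} gives a solution of exponent less than $1$. Let $\sigma$ be the infimum of the exponents of solutions. If $\sigma>1/2$, Propositions \ref{pro:desc} and \ref{pro:ext} give the exponent $\sigma-\delta^3/4$, a contradiction.

So for $1/2<\tau<\min_{\mathcal K}\Re s$ there is an $\infty$-solution $\omega=\omega_0*\exp U$ with $\|U\|_\tau<\infty$. Its series $\Phi$ converge on $\mathcal K$. On $[k,k+1)$ the function $e^{-sx}$ is within $C^k/k!$ of an element of $\mathcal P_k$. Hence
\[
|\Phi(s,\theta_j;\omega)-f_j(s)|<\varepsilon+\sum_{k\ge K_0}2e^{k+1}C^k/k!<2\varepsilon\qquad(s\in\mathcal K).
\]
Finally, $\Phi$ depends continuously on $U$ in the norm $\|\cdot\|_\tau$, and in this norm $\omega$ is a limit of $N$-modifications of $\omega_0$.
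\end{proof}

\section{Proof of Proposition \ref{pro:ext}}
We prove the following doubling step, uniformly for $\sigma$ in a compact subset of $(1/2,1)$. \emph{Let $\epsilon_0$ be small, $K$ large and $K^{-1/25}\le\epsilon\le\epsilon_0$. If $\omega$ is a $K$-solution with $A_\sigma(\omega)\le A:=\exp(\epsilon^5K)$, then a $2K$-solution is obtained by changing each $\omega(p)$, $e^K\le p<e^{2K}$, by at most $p^{\sigma+2\epsilon-1}$.}

By \eqref{eq:pert}, the new function has $A_{\sigma+3\epsilon}\le2A$. So the step can be repeated with $(2K,2^{-1/25}\epsilon,\sigma+3\epsilon)$. The total increase in $\sigma$ is $O(\epsilon)$, and the proposition follows.

Put $\tau=\sigma+\epsilon$, $Z=\exp(\epsilon^3K)$ and $R=\exp(\epsilon K)$. Take $\phi_j\in\bigoplus_{K\le k<2K}\mathcal P_k$, normalized by $\sum_j\int e^{\tau x}|\phi_j(x)|\,dx=1$, and let
\[
g(n)=\sum_je(\theta_jn)\phi_j(\log n),\qquad\Psi(n)=\sum_m\omega(m)g(mn).
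\]
On $[k,k+1)$, the supremum and variation of $\phi_j$ are $O(K^4e^{-\tau k})$. Partial summation gives, for $f$ supported on $m\ge X$,
\begin{equation}\label{eq:tail}
\sum_mf(m)g(mn)\ll[f]_\sigma K^5n^{-\tau}X^{-\epsilon}.
\end{equation}
In this section $p$ and $n$ run over $[e^K,e^{2K})$. We claim that
\begin{equation}\label{eq:dual}
\sum_pp^{\tau-1}|\Im(\omega_0(p)\Psi(p))|\ge Z^{-100}.
\end{equation}

Assume this for the moment. Multiplying each $\omega(p)$ by $e^{i\vartheta_p}$ changes the functional $\sum E_{j,k}(\omega)\phi_j$ by exactly $\sum_p(e^{i\vartheta_p}-1)\omega_0(p)\Psi(p)$. By \eqref{eq:dual} and the separation theorem, the linear part of this expression maps the box $|\vartheta_p|\le Z^{101}p^{\tau-1}$ onto a set containing the dual ball of radius $Z$. On that ball it has a continuous right inverse with values in twice the box. By \eqref{eq:tail}, the old functional has norm $O(AK^5)$, and the non-linear part has norm $O(Z^{203}e^{-(1-\tau)K})$. Their sum is less than $Z$, so Brouwer's theorem gives $\vartheta$ for which the new functional vanishes. This is the doubling step.

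Suppose now that \eqref{eq:dual} is false. Define
\begin{gather*}
\N_q(F)=\sum_{(n,q)=1}n^{\tau-1}|F(n)|,\qquad\Psi_q(n)=\sum_{m\mid q^\infty}\omega(m)g(mn),\\
W_q=\sum_{m\mid q^\infty}m^{-1/4}\le\exp(C\log^{3/4}2q).
\end{gather*}

\emph{Step 1: from primes to integers.} Consider the numbers $\beta=m\theta_j-m'\theta_{j'}$ with $m,m'\le R$. Call $\beta$ exceptional if it is within $R^{20}e^{-K}$ of a fraction with denominator at most $R^{20}$. All these denominators divide a single $q\le R^C\le e^K$. To see this, choose a maximal set of exceptional $\beta_\nu$ whose coefficient vectors in $\mathbb Z^J$ are linearly independent. By Cramer's rule, each exceptional $\beta$ satisfies $d_0\beta=\sum d_\nu\beta_\nu$, with integers of size at most $R^C$ and a fixed $d_0\ne0$. The approximating fractions satisfy the same relation, since the discrepancy is a rational of size at most $R^Ce^{-K}$ and denominator at most $R^C$.

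For all our $\beta$, and $e^K\le x\le e^{2K}$, we then have
\begin{equation}\label{eq:model}
\sum_{p\le x}e(\beta p)\log p=\frac q{\varphi(q)}\sum_{n\le x,\ (n,q)=1}e(\beta n)+O(xR^{-9}).
\end{equation}
It suffices to check this for sums starting at $1$. If $Q_\beta(x)>R^{20}$, both sums are small, by \eqref{eq:vin} and by inclusion--exclusion respectively. Otherwise the attached denominator divides $q$, and by \eqref{eq:pnt} both sums have the same main term.

Let $\Psi^\flat$ be the part $m\le R$ of $\Psi$. By \eqref{eq:tail} and the failure of \eqref{eq:dual},
\[
\sum_pp^{2\tau-1}\bigl(\Im(\omega_0(p)\Psi^\flat(p))\bigr)^2\log p\ll Z^{-99}.
\]
Use $2(\Im z)^2=|z|^2-\Re z^2$. The terms $z^2$ are negligible by \eqref{eq:rand}, and \eqref{eq:model} transfers the terms $|z|^2$ to integers. Thus $\sum_{(n,q)=1}n^{2\tau-1}|\Psi^\flat(n)|^2\ll Z^{-99}$, and hence $\N_q(\Psi)\ll Z^{-40}$.

\emph{Step 2: M\"obius inversion.} Let $\kappa$ be a smooth cutoff equal to $1$ on $[0,\log Z]$ and supported in $[-1,\log Z+1]$. The function
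\[
f=\omega*\bigl(\mu(d)\omega(d)\kappa(\log d)1_{(d,q)=1}\bigr)-\omega(m)1_{m\mid q^\infty}
\]
vanishes on $[1,Z]$. Fourier inversion of $\kappa$ and the definition of $A_\sigma$ give $[f]_\sigma\ll AKW_q\le A^2$. So by \eqref{eq:tail},
\[
\N_q(\Psi_q)\ll Z^2\N_q(\Psi)+A^3Z^{-\epsilon}=o(1/A).
\]

\emph{Step 3: reducing the modulus.} Let $\mathcal S(E)$ be the assertion that $\N_q(\Psi_q)\le1/E$ for some $q$ with $\log q\le(\log E)^{5/4}$. We have proved $\mathcal S(A)$. We show that $\mathcal S(E)$ implies $\mathcal S(E^{1/5})$ for $E_1\le E\le A$, where $E_1$ is a large constant. Note that $W_q=E^{o(1)}$.

By Dirichlet's theorem, choose $q'\le E^{5J}$ with $\|q'\theta_j\|\le E^{-4}$ for all $j$. Put $q''=(q,q')$. If $(n,q'')=1$, Iwaniec's bound for Jacobsthal's function \cite{Iw} gives $0\le h\ll\log^22q$ with $(n+hq',q)=1$. We have $e(m\theta_jhq')-1\ll(mh)^{1/4}/E$. The total effect of the shift on the factors $n^{\tau-1}\phi_j(\log mn)$ is $O(e^{-K/2})$. Therefore $\N_{q''}(\Psi_q)\le E^{-1+o(1)}$. Next,
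\[
\Psi_{q''}(n)=\sum_{d\mid q,\ (d,q'')=1}\mu(d)\omega(d)\Psi_q(dn).
\]
The term $d$ contributes at most $E^{o(1)}\min(d^{1-\tau}/E,d^{-\tau})\le d^{-1/4}E^{-1/4+o(1)}$ to $\N_{q''}$. Summing over $d$ proves $\mathcal S(E^{1/5})$.

\emph{Step 4: a bounded modulus.} We arrive at $\mathcal S(E)$ with $E_1^{1/5}\le E<E_1$, so $q$ is bounded. Average $G_j(n)\Psi_q(n)$ over the $n$ coprime to $qr$ in intervals of length $e^{K/2}$. As $K\to\infty$, the terms with $m\theta_{j'}-\theta_j\notin\Q$ disappear, by dominated convergence in $m$. This gives
\[
\int_K^\infty e^{\tau x}\Bigl|\phi_j(x)+\sum_{j'\to j}\gamma_{j'}\phi_{j'}(x+\log m_{j'})\Bigr|dx\ll\frac q{\varphi(q)E}+o(1),
\]
with bounded $\gamma_{j'}$. As the relation $\to$ has no cycles, induction bounds each $\int e^{\tau x}|\phi_j|$ by $O(E^{-1/2})+o(1)$. For large $E_1$ this contradicts the normalization, and \eqref{eq:dual} follows. \qed

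\section{Proof of Proposition \ref{pro:desc}}
Fix $\sigma_0\in(1/2,\sigma)$.

\subsection{Two estimates for exponential sums}
\begin{lemma}\label{lem:multi}
Let $(\sigma_0+\sigma)/2\le\tau\le1$ and $x\ge2$. For $1\le\nu\le l$, let $g_\nu$ be supported on primes in $[P_\nu,eP_\nu)$, where $P_\nu\ge1$, with $|g_\nu|\le P_\nu^{\tau-1}$. Put $P=\max(1,P_1,\dots,P_l)$. Then
\[
\sum_{n\le x}(f*g_1*\dots*g_l)(n)e(\beta n)\ll[f]_{\sigma_0}C^l\sqrt{l!}\,x^\tau\log x\,\bigl(Q_\beta(x)^{-c}+(x/P)^{-c}\bigr).
\]
\end{lemma}

\begin{proof}
Assume $[f]_{\sigma_0}=1$ and $X=x/\prod P_\nu\ge1$. Put $S=\min(Q_\beta(x),x/P)$. Summing first over the variable of $f$ gives $O(C^lx^\tau X^{\sigma_0-\tau})$, which suffices if $X\ge S^{1/20}$. Otherwise divide the $P_\nu$ greedily into two groups whose products have ratio at most $P$. Both products are at least $(S/X)^{1/2}$. For each $m\le X$ apply \eqref{eq:bil} with frequency $m\beta$, noting that $Q_{m\beta}(x/X)\ge S/X$. An integer has at most $l!$ ordered factorizations into $l$ primes, and $\sum_{m\le X}|f(m)|\ll X^2$. The resulting saving is $X^2(X/S)^{1/4}\le S^{-1/8}$.
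\end{proof}

\begin{lemma}\label{lem:char}
Let $a/q$ be attached to $(\beta,x)$, $x\ge2$, and put $Q=Q_\beta(x)$. Let $F=\exp E$, with $E$ supported on prime powers and $|E(p^\nu)|\le10/\nu$. Suppose that each $F(s,\chi^*)$ is analytic and $O_\epsilon(|s|^\epsilon)$ in $\Re s\ge\sigma_0$. Let $g$ be supported on integers coprime to $q$, with $\|g\|_{\sigma_0}<\infty$. Let $h$ be supported in $[x,ex]$, with total variation at most $1$. Then, for $\sigma_0\le\tau\le2$,
\[
\sum_n(F*g)(n)e(\beta n)h(n)=\sum_{\chi\bmod q}\int_{(\tau)}\Xi_\chi(s)F(s,\chi^*)g(s,\chi)\,ds.
\]
Here $\Xi_\chi$ is analytic, linear in $h$, independent of $g$, and depends on $F$ only at primes dividing $q$. If $\chi$ has conductor $q^*$, then
\begin{equation}\label{eq:Xi}
\Xi_\chi(s)\ll x^{\Re s}\log x\,\min\Bigl\{Q^{-1/2},\ Q^{-1/2}\Bigl(\frac{q^*|s|}Q\Bigr)^c,\ \frac Q{|s|},\ \frac{x^2}{|s|^2}\Bigr\}.
\end{equation}
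\end{lemma}

\begin{proof}
Replace $h$ by the linear interpolation of its values at the integers. Put $\beta'=\beta-a/q$, $T=Q/q$ and $\tilde h(s)=\int h(u)e(\beta'u)u^{s-1}du$. The first derivative test bounds $x^{-\Re s}\tilde h(s)$ by $O(1/T)$ if $|\Im s|\le x|\beta'|$, and by $O(1/|s|)$ if $|\Im s|\ge100T$. In between, the second derivative test gives $O(T^{-1/2})$. Two integrations by parts give $O(x^2/|s|^2)$.

For $(d,q)=1$ write $e(md/q)=\sum_\chi\gamma_\chi(m)\chi(d)$. Mellin inversion gives the formula with
\[
\Xi_\chi(s)=\frac{\tilde h(s)}{2\pi i}\cdot\frac{F(s,\chi)}{F(s,\chi^*)}\sum_{m\mid q^\infty}\frac{F(m)\gamma_\chi(am)}{m^s}.
\]
Put $q_0=q/q^*$. By the evaluation of Gauss sums \cite[Theorem 9.12]{MV}, $\gamma_\chi(m)=0$ unless $(m,q)\mid q_0$, and then $\gamma_\chi(m)\ll(qq_0)^{-1/2}(m,q_0)\log2q$. So only primes dividing $q_0$ occur in the last two factors of $\Xi_\chi$. Since $(m,q_0)\le q_0^{1/2-2c}m^{1/2+2c}$, where $1/2+2c<\sigma_0$, their product is $O(q^{-1/2}q_0^{-c}\log2q)$. This proves \eqref{eq:Xi}.
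\end{proof}

In particular,
\begin{equation}\label{eq:mass}
\sum_\chi\int_{(\tau)}|\Xi_\chi(s)|(q|s|)^\epsilon|ds|\ll Q^2x^{\tau+4\epsilon}.
\end{equation}

\subsection{Parameters}
Let $y\to\infty$ along the sequence \eqref{eq:D}, and put
\begin{gather*}
Y=y^{\delta^2},\qquad K=\lfloor Y^{1+\delta}\log y\rfloor,\qquad\rho=\sigma+\delta^2,\\
H=y^{c_1},\qquad R=Y^{C_1},\qquad M=Y^{C_2}.
\end{gather*}
We choose, in this order, $c_1$ small, $C_1$ large, $C_2$ large and $\delta$ small. The constants $c,C$ do not depend on $C_1,C_2,\delta$. Constants in exponents written $O(\cdot)$ may depend on $C_1,C_2$, but not on $\delta$. Other implied constants may depend on all of these.

Let $\omega_1$ agree with the given solution for $p<y$ and with $\omega_0$ for $p\ge y$. We may assume that $t_j(n)=0$ for $n\ge y$. We shall change $\omega_1$ at primes in $[y,e^K)$ so that $E_{j,k}=0$ for $\log y\le k<K$. All indices $k$ below lie in this range. Put $Q_j(k)=Q_{\theta_j}(e^k)\ge y^\eta$ and
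\begin{gather*}
V(k)=y^{4\delta^3}e^{(\sigma-2\delta^3)k},\qquad W(k)=\min_\tau\exp(\tau k+y^{\rho-\tau}),\\
w(j,k)=\max\bigl\{V(k),\ M^{3/4}W(k)Q_j(k)^{-1/2}\bigr\}.
\end{gather*}
Roughly, $V$ is the size of correction we allow from single primes, and the second term is the size available from products of primes near $y$. The minimum defining $W(k)$ is attained at the point $\sigma_k$ with $y^{\rho-\sigma_k}=k/\log y$. Thus
\begin{equation}\label{eq:sk}
\sigma-\delta^3\le\sigma_k\le\rho,\qquad\sigma_k\ge\sigma+\delta^2/2\quad\text{if }k\le Y^{1/2}.
\end{equation}
Moreover $W(k)e^{-\sigma_0k}$ and $w(j,k)e^{-(\sigma_0-1/2)k}$ increase with $k$. Let $\mathcal E$ be the space of families $(E_{j,k})$ of functionals on the $\mathcal P_k$, with norm $\sum\|E_{j,k}\|/w(j,k)$. Test functions $\phi\in\mathcal P_k$ will have norm at most $1$, and hence variation $O(k^2)$.

Our unknowns are indexed by the pairs $\iota=(j,x)$ with $x\in[k,k+1)\cap k^{-3}\mathbb Z$ for some $k$. There are at most $Y^C$ of them. Put $w_\iota=w(j,k)$. Call $\iota$ \emph{direct} if $w_\iota=V(k)$, and \emph{indirect} otherwise. For indirect $\iota$ we have $y^\eta\le Q_j(k)\le M^2e^{3\delta^2k}$, so
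\begin{equation}\label{eq:ind}
k\ge k_1:=\tfrac14\eta\delta^{-2}\log y,\qquad Q_j(k)\le e^{4\delta^2k}.
\end{equation}

Let $\mathcal B$ consist of the numbers $m\theta_{j'}+b/r$ and $m\theta_{j'}-\theta_j+b/r$, with $|m|\le y^{2\delta}$ and $0\le b<r$. Call a prime \emph{excluded} if it divides the denominator attached to some $(\beta,e^k)$ with $\beta\in\mathcal B$. There are at most $y^{3\delta}$ such primes, so omitting them has a negligible effect on the prime sums below. The \emph{prime measure} of an interval is the probability measure proportional to $\log p$ on the non-excluded primes with $\log p$ in that interval.

For direct $\iota$, let $\nu_\iota$ be the prime measure of $[x,x+k^{-3})$. For indirect $\iota$, write $e^x=y^ly_\iota$ with $l=l_\iota\in\mathbb N$ and $y\le y_\iota<y^2$. Let $\nu_0$ and $\nu'_\iota$ be the prime measures of the intervals of length $K^{-4}$ starting at $\log y$ and $\log y_\iota$, and put $\nu_\iota=\nu_0^{*l}*\nu_\iota'$. In both cases $\nu_\iota$ is supported on $x\le\log n<x+k^{-3}$.

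Let $\psi(n)=\chi_\psi(n)n^{-it_\psi}$, where $\chi_\psi$ is primitive, and its conductor and $|t_\psi|$ are at most $e^K$. The \emph{window} of $\psi$ is the set of $(\chi,s)$ with $\chi^*=\chi_\psi$ and $|\Im s-t_\psi|\le H$. By \eqref{eq:pnt},
\begin{equation}\label{eq:orth}
y^{\Re s}|(\bar\psi\nu_0)(s,\chi)|\le\min\Bigl\{1,\ \frac{Y^C1_{\chi^*=\chi_\psi}}{1+|\Im s-t_\psi|}+y^{-c}\Bigr\},
\end{equation}
provided $\Re s$ is bounded and both $|s|$ and the modulus of $\chi$ are at most $\exp(y^c)$. The same holds for $\nu_\iota'$, with $y_\iota^{\Re s}$ on the left. Outside the window the right side is at most $H^{-1/2}$. In all our uses of Lemma \ref{lem:char}, $x$ and $\|g\|_\tau$ are at most $\exp(Y^{O(1)})$. The range $|s|>\exp(y^c)$ is then negligible by \eqref{eq:Xi}, and we ignore it.

\subsection{The linear problem}
For $k'\ge k$, say that $(j',k')$ is \emph{near} $\iota$ in the following cases:
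\begin{itemize}
\item $\iota$ is direct and $k'\le k+\delta\log y$;
\item $\iota$ is indirect, $k'\le k+\log R$ and $Q_{j'}(k')\le RQ_j(k)$.
\end{itemize}
Then $w_\iota\le Rw(j',k')$. Define $\mathcal R_\iota\in\mathcal E$ to have the components
\begin{equation}\label{eq:resp}
\phi\mapsto\sum_m\omega_1(m)\sum_n\nu_\iota(n)G_j(n)e(\theta_{j'}mn)\phi(\log mn)\qquad(\phi\in\mathcal P_{k'})
\end{equation}
at the near pairs, and zero components elsewhere.

\begin{lemma}\label{lem:lin}
There is a continuous map $E\mapsto z$ on the unit ball of $\mathcal E$ such that $\sum z_\iota w_\iota\mathcal R_\iota=E$ and
\begin{equation}\label{eq:z}
\sum_\iota|z_\iota|\le Y^C,\qquad z_\iota\ll1\quad\text{if }k<k_1.
\end{equation}
\end{lemma}

\begin{proof}
For $\beta\in\mathcal B$ put $S_\psi(\beta)=\sum_n\nu_\iota(n)\bar\psi(n)e(\beta n)\phi(\log mn)$, and abbreviate $Q_\beta=Q_\beta(e^k)$. First,
\begin{equation}\label{eq:S1}
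S_\psi(\beta)\ll Y^CQ_\beta^{-1/2}\qquad\text{if $\iota$ is indirect and }Q_\beta\le e^{\delta k}.
\end{equation}
This follows from Lemma \ref{lem:char}, with $F$ the convolution identity and $g=\bar\psi\nu_\iota$. In the window use \eqref{eq:orth} for two factors. Outside it use \eqref{eq:mass} and $H^{-l/2}\le e^{-ck}$. Next, for all $\iota$,
\begin{equation}\label{eq:S2}
S_1(\beta)\ll Y^CQ_\beta^{-1/2}+y^{-c}.
\end{equation}
For direct $\iota$ this follows from \eqref{eq:vin}. For indirect $\iota$ with $Q_\beta>e^{\delta k}$, Lemma \ref{lem:multi} gives the bound $Y^{O(l)}e^{-c\delta k}\le1/y$. Finally, suppose $Q_\beta\le y^\delta$, with attached fraction $a/q$. Applying \eqref{eq:pnt} to one prime factor of $n$ gives
\begin{equation}\label{eq:S3}
S_1(\beta)=\frac{\mu(q)}{\varphi(q)}\sum_n\nu_\iota(n)e((\beta-a/q)n)\phi(\log mn)+O(y^{-c}).
\end{equation}
For fixed irrational $\beta$ we have $q\to\infty$ here. Thus \eqref{eq:S2} and \eqref{eq:S3} give $S_1(\beta)=o(1)$ for such $\beta$, uniformly in $\iota$.

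Let $\Delta_\iota\in\mathcal E$ be evaluation at $x$ in the component $(j,k)$. By Markov's inequality and duality, each functional on $\mathcal P_k$ is a combination of these evaluations, with coefficients of total modulus at most twice its norm. Expand in this way
\[
\mathcal R_\iota-\Delta_\iota=\sum_{\iota'}T_{\iota'\iota}\Delta_{\iota'}.
\]
Only entries with $k'\ge k$ occur. We bound the matrix $T$ in the two norms
\[
|\zeta|_w=\sum|\zeta_\iota|/w_\iota,\qquad|\zeta|_0=\sum\kappa_je^{-(\sigma_0-1/2)k}|\zeta_\iota|,
\]
where the constants $\kappa_j>0$ are chosen so that $\kappa_{j'}/\kappa_j$ is very small whenever $j'\to j$.

Only $m\le ey^\delta$ occur in \eqref{eq:resp}. Given $\iota$ and $j'$, at most one such $m$ has $Q_\beta\le y^{\eta/3}$ for $\beta=m\theta_{j'}-\theta_j$, since two would contradict \eqref{eq:Q} and \eqref{eq:D}. By \eqref{eq:S2}, the other $m$ contribute $O(y^{-c})$ to either norm.

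The remaining $m$ contributes $O(m^{1/2-\sigma_0}\kappa_{j'}/\kappa_j)$ to $|T|_0$. If $m$ is bounded and $\beta$ is irrational, it contributes $o(1)$. If $m=1$ and $\beta$ is rational, then \eqref{eq:S3} and the definition of $G_j$ show that its term in \eqref{eq:resp} is $1_{j=j'}\phi(x)+o(1)$. In all other cases with $m$ bounded we have $j'\to j$. Hence $|T|_0\le1/2$.

For the same $m$, \eqref{eq:Q} gives $Q_{j'}(k')\ll mQ_\beta Q_j(k)$, while $W(k')\gg m^{1/2}W(k)$. So $w_\iota/w(j',k')\ll\min(R,Q_\beta^{1/2})$, and \eqref{eq:S2} gives $|T|_w\le Y^C$.

Let $T_+$ be the matrix of absolute values of $T$, and let $\Gamma$ be the part $j'=j$ of $\sum_{n\ge0}T_+^n$. Then $|\Gamma|_0\le2$. Also $|\Gamma|_w\le2$, by the monotonicity stated after \eqref{eq:sk}. Cut each path in $\sum T_+^n$ at its last visit to its initial index $j$, and repeat with the rest of the path. This gives, entrywise,
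\[
\sum_nT_+^n\le\sum_{n<J}\Gamma(T_+\Gamma)^n,\qquad\text{so}\quad|(1+T)^{-1}|_w\le Y^C.
\]
Choose $\zeta$ continuously in $E$, with $\sum\zeta_\iota\Delta_\iota=E$ and $|\zeta|_w\le3$, and put $(z_\iota w_\iota)=(1+T)^{-1}\zeta$. The coordinates with $k<k_1$ depend only on that range. There $w(j,k)=V(k)$ for every $j$, so $|T|_0\le1/2$ and the same monotonicity give the second bound in \eqref{eq:z}.
\end{proof}

\subsection{Choice of characters}
Let $\iota$ be indirect, let $a/q$ be attached to $(\theta_j,e^k)$, and put $T_\iota=Q_j(k)/q$. Choose $\chi$ uniformly modulo $qr$ and $t$ uniformly in $[-YT_\iota,YT_\iota]$, and let $\psi(n)=\chi^*(n)n^{-it}$. There is a weight $\mathfrak a(\psi)\ll Y^C$ such that
\begin{equation}\label{eq:mean}
Q_j(k)^{1/2}\,\mathbb E\bigl(\mathfrak a(\psi)\bar\psi(n)\bigr)=G_j(n)+O(1/y)
\end{equation}
for $e^k\le n<e^{k+1}$ with $(n,qr)=1$. To see this, expand the periodic function $G_j(n)e((\theta_j-a/q)n)$ in characters; the coefficients are $O(q^{-1/2}\log2q)$. Then apply Mellin inversion to $e(-(\theta_j-a/q)n)$ times a smooth cutoff. The transform is $O(T_\iota^{-1/2})$, and decays faster than any power for $|t|\ge CT_\iota$.

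The large sieve at the points $b/qr$, with Gallagher's lemma \cite{Ga}, gives
\begin{equation}\label{eq:ls}
\mathbb E\Bigl|\sum_{n\le X}a_n\psi(n)\Bigr|^2\le Y^C(1+Xy^{-\eta})\sum|a_n|^2.
\end{equation}
Take $M$ independent samples $\psi$ for each indirect $\iota$.

\begin{lemma}\label{lem:samp}
The samples can be chosen with the following properties.

{\rm(i)} Two different samples with $\chi_\psi=\chi_{\psi'}$ have $|t_\psi-t_{\psi'}|\ge y^{\eta/2}$.

{\rm(ii)} $\sum_{p\in I}\psi(p)e(\beta p)\ll e^ky^{-c}$ for all $\beta\in\pm\mathcal B$, all $k$ and all intervals $I\subset[e^k,e^{k+1})$.

{\rm(iii)} $|\omega_1(s,\chi_\psi)|\le Y$ for $\sigma-2c_1\le\Re s\le2$ and $|\Im s-t_\psi|\le H$.

{\rm(iv)} Replacing $G_j(n)$ in \eqref{eq:resp} by $M^{-1}Q_j(k)^{1/2}\sum_\psi\mathfrak a(\psi)\bar\psi(n)$, summed over the samples of $\iota$, changes that functional by at most $M^{-1/3}w(j',k')/w_\iota$.
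\end{lemma}

\begin{proof}
There are $Y^{O(1)}$ samples, and each pair violates (i) with probability $O(y^{-\eta/3})$. Property (ii) holds with probability $1-o(1)$, by \eqref{eq:ls} applied to intervals with endpoints on a grid of $y^{\eta/10}$ points.

For (iii) we show that $\sum_p\omega_1(p)\chi_\psi(p)p^{-s}=o(\log y)$. The primes $p\le\log^2y$ are estimated trivially. For $p>y^\eta$, the sum with $\omega_0$ is $o(1)$ by \eqref{eq:rand}, and the sum with $\omega_1-\omega_0$ has mean square $O(y^{-\eta/2})$ by \eqref{eq:ls}. For a dyadic range $P<p\le2P$ in between, choose $h$ with $y^{\eta/2}\le P^h\le y^\eta$. By \eqref{eq:ls}, the $2h$-th moment is at most $Y^Ch!\,(CP^{1-2\sigma_0})^h$. These moments are taken at fixed $s-it_\psi$; by subharmonicity, taking the supremum over the rectangle costs a factor $O(H)$. So the dyadic sum is at most $P^{-(2\sigma_0-1)/4}\sqrt{\log y}$ throughout the rectangle, except with probability $O(y^{-c})$. Summing over $P$ gives (iii) with probability $1-o(1)$.

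In (iv) we average $M$ independent functionals. Each is $O(Y^CR^2w(j',k')/w_\iota)$ by \eqref{eq:S1} and \eqref{eq:Q}. By \eqref{eq:mean}, their mean is within $O(R/y)$ of \eqref{eq:resp}. It suffices to test on shifted Chebyshev polynomials, in which $\phi$ has coefficients at most $2$. There are at most $Y^C$ tests, so the second moment gives (iv) with probability $1-o(1)$ when $C_2$ is large.
\end{proof}

\subsection{The perturbation}
Let $z$ satisfy \eqref{eq:z}. With unimodular numbers $\xi_\psi$, to be chosen independently of $z$, define functions on the primes by
\begin{gather*}
v=\sum_{\iota\ \rm direct}z_\iota w_\iota G_j\nu_\iota,\qquad
b=\sum_{\iota\ \rm indirect}\ \sum_\psi\bar\psi\cdot\bigl(\xi_\psi y^\rho\nu_0+z_\iota\varepsilon_\psi\xi_\psi^{-l}y_\iota^\rho\nu_\iota'\bigr),\\
\varepsilon_\psi=\mathfrak a(\psi)M^{-1/4}W(k)\,l!\,e^{-\rho x}.
\end{gather*}
Stirling's formula gives $\varepsilon_\psi\ll M^{-1/4}Y^C$. Put
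\[
\omega_z(p)=\omega_1(p)\exp\bigl(2i\Im\bigl(\overline{\omega_0(p)}(v(p)+b(p))\bigr)\bigr).
\]
We shall prove that, in $\mathcal E$ and uniformly in $z$,
\begin{equation}\label{eq:goal}
(E_{j,k}(\omega_z))_{j,k}=\sum_\iota z_\iota w_\iota\mathcal R_\iota+o(1).
\end{equation}

Let $u(p)$ be the value of $\omega_z(p)-\omega_0(p)$ with $b$ replaced by $0$, and let $B(p)=\omega_z(p)-\omega_0(p)-u(p)$. Regard $u$ and $B$ as supported on primes. Then
\[
\omega_z=f*\exp u*\exp B,\qquad[f]_{\sigma_0}\ll1,
\]
where $f$ accounts for $\omega_0$ and the higher prime powers. For $p\ge y$,
\begin{equation}\label{eq:uB}
u=v-\omega_0^2\bar v+O(|v|^2),\qquad B=b-\omega_0^2\bar b+O(|b|^2+|bv|).
\end{equation}
We have $B(p)\ll Y^{O(1)}p^{\sigma-1}$, and $B$ is supported in $[y,y^3]$. By \eqref{eq:z},
\[
u(p)\ll p^{\sigma-2\delta^3-1}\min(p,y)^{4\delta^3}\min(Y^C,p^{O(\delta^4)}).
\]
Let $S(\tau)$ be the sum of $P^{1-\tau}\max_{P\le p<eP}|u(p)|$ over $P=1,e,e^2,\dots$. Then $\|u\|_\tau\ll S(\tau)$, and
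\begin{equation}\label{eq:Stau}
S(\sigma+3\delta^3)\ll1,\qquad S(\sigma-2\delta^3+\delta^{7/2})\ll y^{4\delta^3}.
\end{equation}

Fix a component $(j',k')$ of \eqref{eq:goal}, and write $Q=Q_{j'}(k')$, $W=W(k')$ and $w=w(j',k')$. We split the series for $\exp B$ at the degree
\[
l_0=\lceil6(\log Q+\delta^2k')/\log H\rceil\ge2.
\]

\subsection{Degrees at most $l_0$}
Split $u$ and $B$ into the ranges $[P,eP)$ and expand the exponentials. First consider the terms containing a range with $P\ge\max(y,e^{k'}y^{-\delta})$. Their sum is
\[
\sum_p(u(p)+B(p))\sum_{m\le ey^\delta}\omega_1(m)e(\theta_{j'}mp)\phi(\log mp),
\]
with $p$ running over these ranges. Insert \eqref{eq:uB}. The term $v$ gives exactly the direct part of the main term in \eqref{eq:goal}. The other terms are $O(V(k')y^{-c})$. For $b$ this follows from Lemma \ref{lem:samp}(ii), for the conjugate terms from \eqref{eq:rand}, and for the quadratic terms from the trivial bound.

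Apply Lemma \ref{lem:multi} to each remaining term, and consider separately the two summands in its bound. We use $\sum_lX^l/\sqrt{l!}\ll\exp(X^2)$.

For the summand $(x/P)^{-c}$ take $\tau=\sigma-2\delta^3$. Half of this saving makes the sum over all ranges other than the largest $O(1)$, since $|u(p)|+|B(p)|\ll p^{\sigma+O(\delta^2)-1}$. The largest range has either $P<y$, where $u(p)\ll y^{3\delta^3}p^{\tau-1}$, or $e^{k'}/P>y^\delta$. The total is therefore
\[
\ll V(k')\,k'^C\bigl(y^{-\delta^3}(e^{k'}/y)^{-c}+Y^{O(1)}y^{-c\delta}\bigr).
\]
After division by $w$ and summation over $(j',k')$, this is $o(1)$.

The summand $Q^{-c}$ gives
\[
\ll Q^{-c}k'^Ce^{\tau k'}\exp(CS(\tau)^2)Y^{O(l_0)}\ll Q^{-c/2}e^{(\tau+O(\delta^4))k'}.
\]
Here we take the first value of $\tau$ in \eqref{eq:Stau} if $k'\le Y^{1/2}$, and the second otherwise. With the same $c$,
\[
w\ge V(k')^{1-c}(WQ^{-1/2})^c\ge Q^{-c/2}\exp\bigl(((1-c)(\sigma-2\delta^3)+c\sigma_{k'})k'\bigr).
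\]
By \eqref{eq:sk}, the quotient is $O(e^{-\delta^4k'})$ in both cases. This also sums to $o(1)$.

\subsection{Degrees greater than $l_0$}
Let $\mathfrak e(X)=\sum_{n>l_0}X^n/n!$. Apply Lemma \ref{lem:char} on the line $\Re s=\sigma_{k'}$, with $F=f*\exp u$ and $g=\mathfrak e(B)$. Since excluded primes are unchanged, $\Xi_\chi$ does not depend on $z$ or on the $\xi_\psi$. By Lemma \ref{lem:rand}, \eqref{eq:sk} and \eqref{eq:Stau}, we have $F(s,\chi^*)\ll(q|s|)^\epsilon e^{o(k')}$.

Outside the windows of the samples, \eqref{eq:orth}, \eqref{eq:uB} and \eqref{eq:rand} give $|B(s,\chi)|\le H^{-1/2}$. There $g(s,\chi)\ll Q^{-3}e^{-3\delta^2k'}$, so by \eqref{eq:mass} this region contributes $O(we^{-\delta^2k'})$.

The windows are disjoint. In the window of a sample $\psi$ of $\iota$, Lemma \ref{lem:samp}(i) and (ii), together with the same estimates, give
\begin{equation}\label{eq:win}
\begin{split}
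B(s,\chi)&=\xi_\psi X_0(s)+z_\iota\varepsilon_\psi\xi_\psi^{-l}X_\iota(s)+O(H^{-3}),\\
F(s,\chi^*)&=\omega_1(s,\chi^*)(1+O(H^{-3})).
\end{split}
\end{equation}
Here $X_0(s)=y^\rho\sum\nu_0(p)p^{it_\psi-s}$ and $X_\iota(s)=y_\iota^\rho\sum\nu'_\iota(p)p^{it_\psi-s}$. Both are $O(Y^C/(1+|\Im s-t_\psi|))$, and $e^{\sigma_{k'}k'}e^{|X_0|}\le W$. By Taylor's formula, \eqref{eq:Xi} and Lemma \ref{lem:samp}(iii), the windows contribute
\begin{multline*}
\sum_\psi\int\Xi_\chi(s)\omega_1(s,\chi^*)\bigl\{\mathfrak e(\xi_\psi X_0)+z_\iota\varepsilon_\psi\xi_\psi^{-l}X_\iota\,\mathfrak e'(\xi_\psi X_0)\bigr\}ds\\
+O(M^{1/2}Y^CWQ^{-1/2}).
\end{multline*}
Each integral is over the window of $\psi$, and is zero if $\chi_\psi$ induces no character to the modulus in question.

Each integral is affine in $z$, with coefficients $O(Y^CWQ^{-1/2})$. Choose the $\xi_\psi$ independently and uniformly on the circle. By the second moment, as in Lemma \ref{lem:samp}(iv), one choice makes the sum differ from its mean by $O(M^{1/2}Y^CWQ^{-1/2})$ for all $j',k',\phi,z$. We fix this choice. These errors have norm $O(M^{-1/4}Y^C)=o(1)$ in $\mathcal E$. The mean is
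\[
\sum_{\iota:\ l_\iota\ge l_0}z_\iota\sum_\psi\varepsilon_\psi\mathcal M_\psi,\qquad\mathcal M_\psi=\int\Xi_\chi(s)\omega_1(s,\chi^*)\frac{X_\iota X_0^l}{l!}\,ds\ll Y^CWQ^{-1/2}.
\]

Suppose first that $|k'-k|>\log R$. Move the segment of integration by $c_1$ in the direction which decreases $e^{(k'-x)\Re s}$. By \eqref{eq:orth} and Lemma \ref{lem:samp}(iii), the bound for $\mathcal M_\psi$ improves by the factor $R^{-c_1}+H^{-2}$. If instead $Q>RQ_j(k)$, the second bound in \eqref{eq:Xi} improves it by $R^{-c}$. These two cases contribute $O(Y^CR^{-c})=o(1)$ in $\mathcal E$.

In the remaining case $l>l_0$, by \eqref{eq:ind}. Apply Lemma \ref{lem:char} with $F=\omega_1$ and $g=\bar\psi\nu_\iota$. Outside the window we save $H^{-l/2}\le e^{-ck}$. So, up to $O(we^{-ck})$,
\[
\varepsilon_\psi\mathcal M_\psi=\frac{w_\iota}MQ_j(k)^{1/2}\mathfrak a(\psi)\sum_{m,n}\omega_1(m)\nu_\iota(n)\bar\psi(n)e(\theta_{j'}mn)\phi(\log mn).
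\]
The sum is empty if $k'<k$. Otherwise $(j',k')$ is near $\iota$, and Lemma \ref{lem:samp}(iv) gives the indirect part of the main term. This proves \eqref{eq:goal}.

Now compose the map of Lemma \ref{lem:lin} with the negative of the error in \eqref{eq:goal}. This is a continuous map of the unit ball of $\mathcal E$ into itself. By Brouwer's theorem it has a fixed point, and there all $E_{j,k}(\omega_z)$ vanish. Thus $\omega=\omega_z$ is a $K$-solution.

\subsection{The bound for $A_{\sigma-\delta^3/2}(\omega)$}
Put $\tau=\sigma-\delta^3$. By \eqref{eq:Stau}, the function $u$ and the higher prime powers cost a factor $\exp(O(y^{4\delta^3}))=e^{o(K)}$. It remains to show that
\begin{equation}\label{eq:last}
\sum_{x<n\le x'}(f_0*\exp B_0)(n)e(\beta n)\ll(1+|t|)x^{\tau+\delta^3/2}e^{o(K)}\qquad(x'\le ex),
\end{equation}
where $(f_0,B_0)$ is either $(\omega_0,B)$, with $t=0$, or $(\omega_0^{(t)},(1-p^{it})B(p))$. Since $\|B_0\|_\tau\le Y^{O(1)}$, we may assume $\log x\le Y^{O(1)}$. We may also assume $|t|\le x^2$.

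Let $a/q$ be attached to $(\beta,x)$, and put $Q=Q_\beta(x)$. Move the primes dividing $q$ from $B_0$ into $f_0$. This part of $B_0$ has $\|\cdot\|_{\sigma_0}$-norm $O(y^{-c})$, so all our bounds persist. By Lemma \ref{lem:multi}, the term of degree $l\le\lceil7\log Q/\log H\rceil$ in $B_0$ is
\[
\ll(1+|t|)x^\tau Y^{O(l+1)}\min(Q,y^{\max(l-1,0)})^{-c}\ll(1+|t|)x^\tau Y^{O(1)}.
\]

For the higher degrees use Lemma \ref{lem:char} on $\Re s=\tau$, where the estimates for $B(s,\chi)$ in the preceding subsection remain valid. Outside the windows and their translates by $it$ we have $|B_0(s,\chi)|\le3H^{-1/2}$, and \eqref{eq:mass} gives $O(x^{\tau+\epsilon})$. There are $Y^{O(1)}$ windows, each of length $2H$. In them \eqref{eq:win} gives $B_0(s,\chi)\ll y^{\rho-\tau}\ll K/\log y$. So they contribute $O(x^{\tau+\epsilon}y\exp(CK/\log y))$. This proves \eqref{eq:last} and Proposition \ref{pro:desc}, and completes the proof of Theorem \ref{th:main}. \qed

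\begin{thebibliography}{99}
\bibitem{BNR} J. Benatar, A. Nishry and B. Rodgers, \emph{Moments of polynomials with random multiplicative coefficients}, Mathematika \textbf{68} (2022).
\bibitem{BR} I. Bochkov and R. Romanov, \emph{On zeroes and poles of Helson zeta functions}, arXiv:2106.15949.
\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.
\bibitem{Iw} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{La} A. Laurin\v cikas, \emph{``Almost'' universality of the Lerch zeta-function}, Math. Commun. \textbf{24} (2019), 107--118.
\bibitem{LG} A. Laurin\v cikas and R. Garunk\v stis, \emph{The Lerch Zeta-function}, Kluwer, 2002.
\bibitem{LNP} Y. Lee, T. Nakamura and \L. Pa\'nkowski, \emph{Joint universality for Lerch zeta-functions}, arXiv:1503.06001.
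\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem{Ma} K. Matsumoto, \emph{A survey on the theory of universality for zeta and $L$-functions}, arXiv:1407.4216.
\bibitem{Mine} M. Mine, \emph{New developments toward the Gonek Conjecture on the Hurwitz zeta-function}, arXiv:2305.01262.
\bibitem{MV77} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge Univ. Press, 2007.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint with Lean formalization, 30 September 2026, github.com/openai/math.
\bibitem{Ri} M. Righetti, \emph{A note on the universality of Hurwitz--Lerch zeta functions}, arXiv:1612.00726.
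\bibitem{Se} K. Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, arXiv:1812.11729.
\bibitem{SS} A. Sourmelidis and J. Steuding, \emph{On the value-distribution of Hurwitz zeta-functions with algebraic parameter}, arXiv:1807.04124.
\end{thebibliography}
\end{document}
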